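\documentclass[english,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BV}{\mathcal{B}_V}
\newcommand{\SV}{\mathcal{SV}(X)}
\newcommand{\Hol}{\mathrm{Lip}(D_X^{\alpha},X)}
\newcommand{\Holb}{\mathrm{Lip}_b(D_X^{\alpha},X)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Sharp Ruelle-Perron-Frobenius theorems for linear dynamics}
\author{Claude}
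\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} Let $L$ be a weighted shift on $c_0(\R)$ or $l^p(\R)$ and let $m$ be an {\it a priori} probability on its kernel. Lopes, Messaoudi, Stadlbauer and Vargas constructed Gibbs probabilities for bounded potentials which are both H\"older continuous and of summable variation, assuming uniform expansion of $L$ and a tail condition on $m$. We treat the two regularity classes separately and find, for each, necessary and sufficient conditions on $L$ and $m$. All bounded H\"older potentials of oscillation at most $t$ have a Gibbs probability if and only if $L$ expands uniformly and $t\le\tau$, where $\tau$ is an explicit tail exponent of $m$. The Ruelle operator then has a spectral gap, and the Gibbs probability is unique, fully supported and exponentially mixing. For potentials of summable variation, neither H\"older continuity nor uniform expansion is needed, and every chaotic weighted shift is covered. The results on H\"older potentials extend to right invertible operators on separable Banach spaces, with kernels of any dimension.

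\section{Introduction}

The purpose of this paper is to determine when the Ruelle-Perron-Frobenius (RPF) theorem holds in linear dynamics. Consider the weighted shift $L((x_n)_{n\ge1})=(\alpha_nx_{n+1})_{n\ge1}$ on $X=c_0(\R)$ or $X=l^p(\R)$, $1\le p<\infty$. Put $\beta_k^n=\alpha_k\cdots\alpha_{k+n-1}$ and $d_n=\inf_k\beta_k^n$. A potential $A:X\to\R$ and an {\it a priori} probability $m$ on $\Ker(L)\cong\R$ define a Ruelle operator $\LL_A$.

Lopes, Messaoudi, Stadlbauer and Vargas \cite[Theorem 1]{LMSV} obtained a positive eigenfunction of $\LL_A$, and from it a mixing Gibbs probability, under the following hypotheses: $A$ is bounded and $\alpha$-H\"older, $A$ has summable variation, $m$ has ``adapted tails'', and
\begin{equation}\label{D}
\sum_{n\ge1}d_n^{-\alpha}<\infty .\tag{D}
\end{equation}
Summable variation is a severe restriction here, since it excludes a potential as simple as $\arctan\|x\|$. The argument also gives no rate of convergence, as its authors point out. Lopes and Vargas \cite{LV} later allowed potentials which are only bounded above, keeping H\"older continuity, summable variation and \eqref{D}.

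Our main result, Theorem \ref{main}, removes summable variation. Put
\begin{equation}\label{taushift}
\tau:=\liminf_{n\to\infty}-\frac1n\log m(\{r:|r|>\beta_1^n\})\in[0,\infty].
\end{equation}
Given $0<t\le\infty$, every bounded H\"older potential with $\sup A-\inf A\le t$ has a Gibbs probability \emph{if and only if} \eqref{D} holds and $t\le\tau$. In particular, the RPF theorem holds for all bounded H\"older potentials exactly when \eqref{D} holds and all moments of $m$ are finite. Throughout the admissible range there is a spectral gap on a weighted H\"older space. For Gaussian $m$ the potential need not even be bounded. Corollary \ref{rate} characterizes geometric convergence for normalized potentials.

Theorem \ref{sv} keeps summable variation and removes both H\"older continuity and \eqref{D}. It replaces adapted tails by a necessary and sufficient condition, which can be met precisely when $L$ is chaotic. Theorem \ref{general} extends Theorem \ref{main} to operators with a bounded right inverse $S$.

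Mixing measures of full support for chaotic weighted shifts are known from constructions with independent coefficients \cite{MP,Ag}; see \cite{Ba,MaPr} for limit theorems and mixing rates for particular measures. Our concern is the Gibbs probability of a prescribed potential. In probabilistic language, $\LL_A$ is the Feynman-Kac operator of an autoregressive chain. Multiplicative ergodic theorems for such operators are available for irreducible chains \cite{KM}, for real autoregressive models \cite{HLP} and for randomly kicked dissipative equations \cite{JNPS,MN}. The closest of these is the exponential convergence theorem of Martirosyan and Nersesyan \cite{MN}, where the deterministic map is compact and the noise is bounded and non-degenerate. In our setting $S$ is never compact, and the noise is unbounded and confined to the kernel.

Several ideas come from elsewhere. The number $-\tau$ plays the role of the entropy at infinity, and our sufficient condition is modeled on strong positive recurrence and the resulting small oscillation criteria \cite{CS,Ve,GNST}. Quasi-compactness is obtained by Hennion's method \cite{He}. Theorem \ref{sv}\,a) is the analogue of a theorem of Walters \cite{Wa}; see \cite{CSS} for non-compact alphabets. The necessity of \eqref{D} uses a potential modeled on the Kadec-Klee renorming in \cite{DJ}. The necessity of $t\le\tau$ rests on Simons' inequality \cite{Si} and on the principle, familiar from James' theorem, that attainment of suprema forces compactness; compare \cite{De}.

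As in \cite{LMSV}, eigenfunctions are required to be continuous on $X$. We do not study eigenfunctions defined only almost everywhere, nor uniqueness for normalized potentials when both \eqref{D} and summable variation fail.

Section \ref{prelim} contains the definitions and three general lemmas. Section \ref{shifts} is devoted to weighted shifts and Section \ref{extension} to general operators. The criterion for a spectral gap used there is proved in the Appendix (Section \ref{ap}).

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a real separable Banach space and $T,S$ are bounded operators on $X$ with $TS=I$. The {\it a priori} probability $m$ has support $\Ker(T)\ne\{0\}$. All measures are Borel and $\sigma$-additive, $\mu(f)$ stands for $\int f\,d\mu$, and $r(S)$ is the spectral radius of $S$. The letter $C$ denotes constants which may change from line to line.

Fix $0<\alpha\le1$. As in \cite{LMSV}, $\Hol$ is the space of $\alpha$-H\"older functions and $\Holb$ consists of the bounded ones. The latter contains all bounded Lipschitz functions. Its norm $\|f\|_\alpha$ is the sum of $\|f\|_\infty$ and the H\"older constant. We write $\osc(f)=\sup f-\inf f$.

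A \emph{potential} is a continuous function $A:X\to\R$. Its Ruelle operator is
\[
\LL_A\varphi(x):=\int e^{A(Sx+z)}\varphi(Sx+z)\,dm(z),
\]
and $A$ is \emph{normalized} if $\LL_A1=1$. Let $z_1,z_2,\ldots$ be independent with law $m$, and put
\[
Y_n^x:=S^nx+\sum_{j=0}^{n-1}S^jz_{n-j},\qquad A_n(x):=\sum_{j=1}^nA(Y_j^x).
\]
Then $\LL_A^n\varphi(x)=\E[e^{A_n(x)}\varphi(Y_n^x)]$. The law of $Y_n^0$ has support $\sum_{j<n}S^j\Ker(T)=\Ker(T^n)$.

The next notion is that of \cite{LMSV}, except that $\psi$ may be unbounded.

\begin{definition}
We call $(\lambda,\psi,\mu)$ a \emph{Gibbs triple} for $A$ if $\lambda>0$, $\psi:X\to(0,\infty)$ is continuous, $\LL_A\psi=\lambda\psi$, and $\mu$ is a probability fixed by $\LL_{\overline A}^*$, where
\[
\overline A:=A+\log\psi-\log\psi\circ T-\log\lambda .
\]
In this case $\mu$ is a \emph{Gibbs probability} for $A$.
\end{definition}

Given a Gibbs triple, let $(Z_n)_{n\ge0}$ be the stationary Markov chain with transition operator $\LL_{\overline A}$ and marginal $\mu$. For Borel $F\ge0$,
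\begin{equation}\label{density}
\E[F(Z_1,\ldots,Z_n)\mid Z_0=x]=\E\Bigl[\frac{e^{A_n(x)}\psi(Y_n^x)}{\lambda^n\psi(x)}F(Y_1^x,\ldots,Y_n^x)\Bigr].
\end{equation}
Since $TZ_{n+1}=Z_n$, the measure $\mu$ is $T$-invariant, and $\mu(f\cdot g\circ T^n)=\mu(g\,\LL_{\overline A}^nf)$ for bounded $f,g$.

A \emph{weight} is a function $V\ge1$ with $\log V\in\Hol$. Let $\BV$ be the Banach space of functions $\varphi:X\to\mathbb C$ with $\|\varphi\|_V<\infty$, where
\[
|\varphi|_V:=\sup_x\frac{|\varphi(x)|}{V(x)},\qquad
\|\varphi\|_V:=|\varphi|_V+\sup_{0<\|x-y\|\le1}\frac{|\varphi(x)-\varphi(y)|}{V(x)\|x-y\|^\alpha}.
\]
It contains $1$ and $V$, and $\|f\varphi\|_V\le\|f\|_\alpha\|\varphi\|_V$.

\begin{definition}\label{defgap}
We say that $\LL_A$ has a \emph{spectral gap} if it is bounded on some $\BV$ and the following holds. There are $\lambda_A>0$, $\kappa\in(0,1)$, a strictly positive $\psi_A\in\BV$ and a probability $\nu_A$ such that $\nu_A(V)<\infty$, $\nu_A(\psi_A)=1$, $\LL_A\psi_A=\lambda_A\psi_A$, $\LL_A^*\nu_A=\lambda_A\nu_A$ and
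\begin{equation}\label{gap}
\|\lambda_A^{-n}\LL_A^n\varphi-\nu_A(\varphi)\psi_A\|_V\le C\kappa^n\|\varphi\|_V\qquad(\varphi\in\BV,\ n\ge0).
\end{equation}
\end{definition}

By \eqref{gap}, every positive eigenfunction in $\BV$ is a multiple of $\psi_A$. In particular, $\lambda_A=1$ and $\psi_A=1$ if $A$ is normalized.

\begin{lemma}\label{compare}
Let $(\lambda,\psi,\mu)$ be a Gibbs triple for $B$. Suppose that $A-B$ is bounded and that $\LL_A\psi'=\lambda'\psi'$ for a continuous $\psi'>0$. Then
\[
\log\lambda'\ge\log\lambda+\mu(A-B).
\]
If $A=B$ and $\lambda'=\lambda$, then $(\lambda,\psi',\mu)$ is a Gibbs triple as well.
\end{lemma}

\begin{proof}
Put $u=\log(\psi'/\psi)$ and $U=u(Z_1)-u(Z_0)$. By \eqref{density},
\[
\E\, e^{(A-B)(Z_1)+U}=\lambda'/\lambda,
\]
so $\E U^+<\infty$. Define $U_k$ in the same way as $U$, with $u$ truncated at the levels $\pm k$. Then $\E U_k=0$ by stationarity, and $U_k^\pm$ increases to $U^\pm$. Hence $U$ is integrable with mean zero, and Jensen's inequality gives the first claim. If $A=B$ and $\lambda'=\lambda$, equality holds, so $U=0$ almost surely. Then
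\[
\int\frac{\LL_A(\psi'f)}{\lambda\psi'}\,d\mu=\E[e^Uf(Z_1)]=\mu(f)
\]
for bounded $f$, which is the second claim.
\end{proof}

\begin{lemma}\label{conseq}
Let $A$ be a potential.
\begin{enumerate}[a)]
\item If $(\lambda,\psi,\mu)$ is a Gibbs triple and $\mu$ is the only probability fixed by $\LL_{\overline A}^*$, then $\mu$ is the only Gibbs probability for $A$.
\item If $\mu$ is a Gibbs probability and $\|S^nx\|\to0$ in $\mu$-probability, then $\supp(\mu)\supset\bigcup_n\Ker(T^n)$.
\item If $\LL_A$ has a spectral gap, then $\mu_A:=\psi_A\nu_A$ is the only Gibbs probability for $A$, and $(\LL_{\overline A}^*)^n\nu\to\mu_A$ weakly for every probability $\nu$. For $f\in\Holb$ and bounded Borel $g$,
\begin{equation}\label{decay}
|\mu_A(f\cdot g\circ T^n)-\mu_A(f)\mu_A(g)|\le C\kappa^n\|f\|_\alpha\|g\|_\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $(\lambda',\psi',\mu')$ be another Gibbs triple. Lemma \ref{compare}, used in both directions, gives $\lambda'=\lambda$. It then shows that $(\lambda,\psi,\mu')$ is a Gibbs triple, so $\mu'=\mu$.

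b) Let $y\in\Ker(T^k)$ and $\epsilon>0$. Choose $n\ge k$ with $\mu(\|S^nx\|<\epsilon)>0$. If $\|S^nx\|<\epsilon$, then $\PP(\|Y_n^x-y\|<2\epsilon)>0$. By \eqref{density}, $\PP(\|Z_n-y\|<2\epsilon)>0$.

c) The eigenvalue equations show that $(\lambda_A,\psi_A,\mu_A)$ is a Gibbs triple. Applying \eqref{gap} to $f\psi_A$ gives
\begin{equation}\label{pointwise}
|\LL_{\overline A}^nf-\mu_A(f)|\le C\kappa^n\|f\|_\alpha\,V/\psi_A .
\end{equation}
Weak convergence follows by bounded convergence, uniqueness from a), and \eqref{decay} from $\mu_A(V/\psi_A)=\nu_A(V)<\infty$.
\end{proof}

By a \emph{weighted shift} we mean the operator $T=L$ of the Introduction, with positive weights bounded away from $0$ and $\infty$. Its right inverse is always
\[
Sx=(0,x_1/\alpha_1,x_2/\alpha_2,\ldots),
\]
and we identify $\Ker(L)=\R e_1$ with $\R$. Then $\LL_A$ is the operator of \cite{LMSV}. Since $\|S^n\|=1/d_n$, condition \eqref{D} is equivalent to $r(S)<1$. Define $w=(w_n)$ by $w_1=1$ and $w_{n+1}=1/\beta_1^n$, so that
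\[
S^{n-1}e_1=w_ne_n,\qquad (L^{n-1}x)_1=x_n/w_n .
\]
The map $S^nL^n$ sets the first $n$ coordinates to zero. Recall that $L$ is Devaney chaotic if and only if $w\in X$ \cite{GE}. The next lemma is a case of a known fact about invariant measures (see \cite[Theorem 21.1]{Zh}).

\begin{lemma}\label{chaos}
Let $L$ be a weighted shift. If some potential has a Gibbs probability $\mu$, then $w\in X$.
\end{lemma}

\begin{proof}
By \eqref{density}, $c:=\mu(|x_1|>1)>0$. By invariance, $\mu(|x_n|>w_n)=c$ for all $n$. As $x_n\to0$ in probability, $w_n\to0$. If $X=l^p(\R)$, choose $R$ with $\mu(\|x\|>R)\le c/2$. Then $R^p\ge\sum_n\int_{\|x\|\le R}|x_n|^pd\mu\ge\frac c2\sum_nw_n^p$.
\end{proof}

\section{RPF theorems for weighted shifts}\label{shifts}

We begin with H\"older potentials. Recall the exponent $\tau$ from \eqref{taushift}. Under \eqref{D}, the sequence $\beta_1^n$ lies between two exponentially growing sequences. In that case $\tau=\infty$ if and only if $\int|r|^qdm<\infty$ for all $q>0$, and $\tau>0$ if and only if this holds for some $q>0$.

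\begin{theorem}\label{main}
Let $L$ be a weighted shift on $c_0(\R)$ or $l^p(\R)$, $1\le p<\infty$, and let $0<t\le\infty$. The following are equivalent.
\begin{enumerate}[a)]
\item Every $A\in\Holb$ with $\osc(A)\le t$ has a Gibbs probability.
\item Condition \eqref{D} holds and $t\le\tau$.
\item For every $A\in\Holb$ with $\osc(A)\le t$, the operator $\LL_A$ has a spectral gap. The Gibbs probability $\mu_A$ is unique, has support $X$ and satisfies \eqref{decay}.
\end{enumerate}
If \eqref{D} holds and $\int e^{c|r|^\alpha}dm<\infty$ for all $c>0$, then the conclusions of c) hold for every $A\in\Hol$, bounded or not.
\end{theorem}

\begin{proof}
We reduce this to Theorem \ref{general}, which is proved in Section \ref{extension} independently of the present section. The union of the spaces $\Ker(L^n)$ is dense. Each of a), b) and c) implies $S^ne_1\to0$, by Lemma \ref{chaos} or by \eqref{D}. Finally, $\|S^n(re_1)\|=|r|/\beta_1^n$, so \eqref{taushift} agrees with \eqref{tau} below. The equivalence is therefore Theorem \ref{general}\,c). The last claim follows from Theorem \ref{general}\,b) and Lemma \ref{conseq}.
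\end{proof}

\begin{example}
Let $\alpha_n=b>1$ for all $n$, and suppose that $m(|r|>s)$ is comparable to $s^{-q}$ for large $s$, where $q>1$. Then \eqref{D} holds, $m$ has adapted tails \cite{LMSV}, and $\tau=q\log b$. Every H\"older potential of oscillation at most $q\log b$ has an exponentially mixing Gibbs probability. For each $t>q\log b$, some H\"older potential of oscillation at most $t$ has none. So summable variation cannot simply be deleted from \cite[Theorem 1]{LMSV}.
\end{example}

\begin{remark}
An unbounded weight $V$ is unavoidable. Assume \eqref{D}, let $m$ be Gaussian and let $A(x)=\arctan\|x\|$. Comparing with the zero potential in Lemma \ref{compare} gives $\log\lambda_A\le\mu_A(A)<\pi/2$. Letting $\|x\|\to\infty$ gives $\|\LL_A^n1\|_\infty=e^{n\pi/2}$. So \eqref{gap} fails for bounded $V$.
\end{remark}

Let $W$ be the Wasserstein distance for the metric $\min\{1,\|x-y\|^\alpha\}$. We can now say exactly when the convergence in \cite[Theorem 1\,b)]{LMSV} is geometric.

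\begin{corollary}\label{rate}
Let $L$ be a weighted shift and let $A\in\Holb$ be normalized. There exist a probability $\mu$ and $\kappa\in(0,1)$ with $W((\LL_A^*)^n\delta_x,\mu)=O(\kappa^n)$ for every $x$ if and only if \eqref{D} holds and $\int|r|^qdm<\infty$ for some $q>0$.
\end{corollary}

\begin{proof}
If \eqref{D} holds and $\tau>0$, then $\LL_A$ has a spectral gap by Theorem \ref{general}\,a). Now use \eqref{pointwise} and Kantorovich duality.

Conversely, the limit $\mu$ is fixed by $\LL_A^*$, because $\LL_A$ preserves bounded continuous functions. The function $f_n(y)=\min\{1,\|S^nL^ny\|\}$ is $1$-Lipschitz for the above metric, and $\LL_A^nf_n(x)=\min\{1,\|S^nx\|\}$. Taking $x=0$ gives $\mu(f_n)=O(\kappa^n)$. Hence $\|S^nx\|=O(\kappa^n)$ for every $x$, and $r(S)\le\kappa$ by uniform boundedness. Moreover,
\[
\mu(f_n)\ge\mu(|x_{n+1}|>1)=\mu(|x_1|>\beta_1^n)\ge e^{\inf A}\,m(|r|>\beta_1^n),
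\]
so $\tau>0$.
\end{proof}

\subsection{Summable variation without uniform expansion}

Let $\var_n(f)=\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }i\le n\}$, and let $\SV$ be the set of potentials with $\sum_{n\ge1}\var_n(A)<\infty$. The relevant condition on $L$ and $m$ is now
\begin{equation}\label{S}\tag{S}
\begin{aligned}
&\textstyle\sum_n\int\min\{1,|w_nr|^p\}\,dm(r)<\infty&&\text{if }X=l^p(\R),\\
&\textstyle\sum_nm(|w_nr|>\epsilon)<\infty\ \text{ for all }\epsilon>0&&\text{if }X=c_0(\R).
\end{aligned}
\end{equation}
It says that $(w_n\xi_n)\in X$ almost surely, for independent $\xi_n$ with law $m$. By the Borel-Cantelli lemma, it follows from the adapted tails condition of \cite{LMSV}.

\begin{theorem}\label{sv}
Let $L$ be any weighted shift and let $A\in\SV$ be bounded.
\begin{enumerate}[a)]
\item There is $\lambda>0$ such that $\lambda^{-n}\LL_A^n1$ converges uniformly to a bounded continuous function $\psi$ with $\inf\psi>0$ and $\LL_A\psi=\lambda\psi$.
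\item The potential $A$ has a Gibbs probability if and only if \eqref{S} holds.
\item In that case the Gibbs probability $\mu_A$ is unique, is mixing and has support $X$. With $\overline A$ defined by a), $\LL_{\overline A}^nf\to\mu_A(f)$ uniformly for every bounded Borel $f$ with $\var_n(f)\to0$.
\item An a priori probability satisfying \eqref{S} exists if and only if $L$ is chaotic.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part a)} Put $v_n=\sum_{j>n}\var_j(A)$, $h_k=\LL_A^k1$ and $p_k^x=e^{A_k(x)}/h_k(x)$. If $x$ and $y$ share their first $n\ge0$ coordinates, then $Y_j^x$ and $Y_j^y$ share their first $n+j$. Thus $|A_k(x)-A_k(y)|\le v_n$, and
\begin{equation}\label{dist}
h_k(x)\le e^{v_n}h_k(y),\qquad p_k^x\le e^{2v_n}p_k^y .
\end{equation}
For bounded Borel $f$ put $R_kf=\LL_A^kf/h_k$, so that $R_kf(x)=\E[p_k^xf(Y_k^x)]$. By \eqref{dist},
\[
\var_n(R_kf)\le\omega_n(f):=\var_n(f)+(e^{2v_n}-1)\|f\|_\infty\qquad(k\ge0).
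\]
The Markov property gives $R_{n+k}f(x)=\E[\pi^xR_kf(Y_n^x)]$, where $\pi^x$ is the conditional expectation of $p_{n+k}^x$ given $z_1,\ldots,z_n$. In particular, the intervals $[\inf R_kf,\sup R_kf]$ are nested. With $\delta=e^{-2v_0}$ we have $\pi^x\ge\delta\pi^y$ for all $x,y$. Hence
\begin{align*}
R_{n+k}f(x)-R_{n+k}f(y)={}&\E[(\pi^x-\delta\pi^y)R_kf(Y_n^x)]-(1-\delta)\E[\pi^yR_kf(Y_n^y)]\\
&+\delta\,\E[\pi^y(R_kf(Y_n^x)-R_kf(Y_n^y))]\\
\le{}&(1-\delta)\osc(R_kf)+\delta\,\omega_n(f).
\end{align*}
Iterating, $\osc(R_{jn}f)\le(1-\delta)^j\osc(f)+\omega_n(f)$. So if $\var_n(f)\to0$, then $R_kf$ converges uniformly to a constant $\Lambda(f)$. The convergence is also uniform over any uniformly bounded family on which $\var_n\to0$ uniformly.

Let $\lambda=\Lambda(h_1)>0$. Then $h_{k+1}/h_k\to\lambda$, so $\Lambda(h_j)=\lambda^j$. The functions $g_j=\lambda^{-j}h_j$ therefore satisfy $\inf g_j\le1\le\sup g_j$. By \eqref{dist}, $e^{-v_0}\le g_j\le e^{v_0}$ and $\var_n(g_j)\le e^{v_0}v_n$. It follows that $g_{k+j}/g_k=R_kg_j\to1$ as $k\to\infty$, uniformly in $j$ and $x$. Thus $(g_k)$ is uniformly Cauchy, and its limit $\psi$ has the stated properties.

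Write $Q=\LL_{\overline A}$ and fix $c$ with $c^{-1}\le e^{\overline A}\le c$. For bounded Borel $f$ with $\var_n(f)\to0$ we have also obtained
\begin{equation}\label{unif}
Q^kf=R_k(f\psi)\,g_k/\psi\longrightarrow\Lambda(f\psi)\quad\text{uniformly.}
\end{equation}

\smallskip\noindent\textit{Part b)} Assume \eqref{S} and let $\mu_n=(Q^*)^n\delta_0$. Under $\mu_n$, the coordinate $x_j$ vanishes for $j>n$, and the law of $x_j/w_j$ is at most $c\,m$ for $j\le n$. For $0<\epsilon<1$, the probability $\mu_n(\|S^kL^kx\|>\epsilon)$ is therefore at most
\[
c\,\epsilon^{-p}\sum_{j>k}\int\min\{1,|w_jr|^p\}\,dm\qquad\text{or}\qquad c\sum_{j>k}m(|w_jr|>\epsilon),
\]
in $l^p(\R)$ and $c_0(\R)$ respectively. These bounds do not depend on $n$ and tend to $0$ as $k\to\infty$. Since the laws of each single coordinate are tight, $(\mu_n)$ is tight. As $Q$ preserves bounded continuous functions, any limit point of the Ces\`aro means of $(\mu_n)$ is fixed by $Q^*$.

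Conversely, let $(\lambda',\psi',\mu)$ be a Gibbs triple. Lemma \ref{compare} gives $\lambda'\le\lambda$. By Lemma \ref{chaos}, $K=\{x:|x_j|\le Rw_j\text{ for all }j\}$ is compact. If $x\in K$ and $|r|\le R$, then $Sx+re_1\in K$. So for $g=\psi'/\psi$ and large $R$,
\[
(\lambda'/\lambda)^ng(0)=Q^ng(0)\ge\bigl(1-c\,m(|r|>R)\bigr)^n\min_Kg .
\]
Hence $\lambda'=\lambda$, and $Q^*\mu=\mu$ by Lemma \ref{compare}. Applying this identity $n$ times gives, for Borel functions $u_j:\R\to[0,1]$,
\[
\int\prod_{j=1}^n\bigl(1-u_j(x_j/w_j)\bigr)d\mu\le\prod_{j=1}^n\bigl(1-c^{-1}m(u_j)\bigr).
\]
Take $u_j(r)=\frac12\min\{1,|w_jr|^p\}$ in $l^p(\R)$, and $u_j(r)=\frac12 1_{\{|w_jr|>\epsilon\}}$ in $c_0(\R)$. For every $x\in X$ the integrand decreases to a positive limit. Therefore $\sum_jm(u_j)<\infty$, which is \eqref{S}.

\smallskip\noindent\textit{Part c)} By \eqref{unif}, every probability fixed by $Q^*$ gives $f$ the integral $\Lambda(f\psi)$. This applies to all bounded Borel functions of finitely many coordinates, so the fixed probability $\mu_A$ is unique and Lemma \ref{conseq}\,a) applies. These functions are dense in $L^1(\mu_A)$, so \eqref{unif} also gives mixing. Under $\mu_A$, the vector $S^nx$ has the same law as $S^nL^nx$, which tends to $0$. Lemma \ref{conseq}\,b) gives full support.

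\smallskip\noindent\textit{Part d)} If \eqref{S} holds, then $w\in X$ by b) and Lemma \ref{chaos}. If $w\in l^p(\R)$, a Gaussian $m$ satisfies \eqref{S}. If $w\in c_0(\R)$, the function $k(r)=\#\{n:w_nr^2>1\}$ is locally bounded. Let $m$ have density proportional to $e^{-|r|}/(1+k(r))$. Then $\sum_nm(w_nr^2>1)=m(k)<\infty$. This gives \eqref{S}, since $|w_nr|>\epsilon$ implies $w_nr^2>1$ once $w_n\le\epsilon^2$.
\end{proof}

\begin{remark}
Suppose that $A\in\SV$ is unbounded and $\LL_A1(0)<\infty$. Then $A(x)-A(x_1e_1)$ is bounded and has the same variations. So Theorem \ref{sv} applies after replacing $m$ by the normalization of $e^{A(re_1)}dm(r)$. For weighted shifts, this includes the potentials of \cite{LV}.
\end{remark}

\begin{example}
On $l^p(\R)$, take $\alpha_n=(1+1/n)^s$ with $s>1/p$, and let $m$ be Gaussian. Then $w_n=n^{-s}$ and $d_n=1$, so \eqref{S} holds and \eqref{D} fails. Every bounded potential of summable variation has a unique Gibbs probability. Yet there are H\"older potentials of arbitrarily small oscillation which have none.
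\end{example}

\section{Extension to operators with a right inverse}\label{extension}

We return to the general setting of Section \ref{prelim}. For the complements $S^nX$ of $\Ker(T^n)$, the expansion hypothesis of \cite[Theorem 2]{LMSV} means that $r(S)<1$. Unlike there, the kernel may have infinite dimension. Define
\begin{equation}\label{tau}
\tau:=\liminf_{n\to\infty}-\frac1n\log m(\{z:\|S^nz\|>1\}),
\end{equation}
\[
P(A):=\limsup_{n\to\infty}\frac1n\log\LL_A^n1(0),\qquad \overline P(A):=\lim_{n\to\infty}\frac1n\log\|\LL_A^n1\|_\infty,
\]
the last for bounded $A$. Both $P(A)$ and $\overline P(A)$ vanish if $A$ is normalized.

\begin{theorem}\label{general}
Let $X$, $T$, $S$ and $m$ be as in Section \ref{prelim}.
\begin{enumerate}[a)]
\item If $r(S)<1$, $A\in\Holb$ and $\overline P(A)-P(A)<\tau$, then $\LL_A$ has a spectral gap.
\item If $r(S)<1$ and $\int e^{c\|z\|^\alpha}dm<\infty$ for all $c>0$, then $\LL_A$ has a spectral gap for every $A\in\Hol$.
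\item Suppose that $\bigcup_n\Ker(T^n)$ is dense and that $S^nz\to0$ for each $z\in\Ker(T)$. For $0<t\le\infty$ the following are equivalent:
\begin{enumerate}[(i)]
\item every $A\in\Holb$ with $\osc(A)\le t$ has a Gibbs probability;
\item $r(S)<1$ and $t\le\tau$;
\item for every such $A$, the operator $\LL_A$ has a spectral gap, and the Gibbs probability is unique, has support $X$ and satisfies \eqref{decay}.
\end{enumerate}
\end{enumerate}
\end{theorem}

Whenever $r(S)<1$, we fix $\rho\in(r(S),1)$ and pass to the equivalent norm $\sup_{n\ge0}\rho^{-n}\|S^nx\|$, for which $\|S\|\le\rho$. This does not change our function spaces. It does not change $\tau$ either: for a fixed large $k$, the inequality $\|S^{n+k}z\|>1$ in either norm implies $\|S^nz\|>1$ in the other. Put
\[
N(x):=\min\{n\ge0:\|S^nx\|\le1\}.
\]
The sets $\{N\le n\}=\{x:\|S^nx\|\le1\}$ are convex and contain $0$, and for $c\ge1$,
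\begin{equation}\label{N}
N(S^jx)=(N(x)-j)^+,\qquad N(cx)\le N(x)+1+\frac{\log c}{\log(1/\rho)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
For a) and b) we verify the hypotheses of Theorem \ref{criterion} in the Appendix.

\smallskip\noindent\textit{Part a)} Choose $\theta\in(0,\tau)$, $b>\overline P(A)$ and $\epsilon\in(0,1)$ with $b-(1-\epsilon)\theta<P(A)$. The function
\[
V(x):=\exp\Bigl(\theta\sum_{n\ge0}\min\{1,\|S^nx\|\}\Bigr)
\]
is a weight, and $e^{\theta N}\le V\le Ce^{\theta N}$. Since $\theta<\tau$, we have $m(V)<\infty$. Write
\[
Y_n^x=\tfrac14S^n(4x)+\sum_{j=0}^{n-1}(j+2)^{-2}S^j\bigl((j+2)^2z_{n-j}\bigr).
\]
The coefficients have sum less than $1$. So $N(Y_n^x)$ is at most the largest value of $N$ on the vectors $S^n(4x)$ and $S^j((j+2)^2z_{n-j})$. With $q=2\theta/\log(1/\rho)$, \eqref{N} yields
\[
V(Y_n^x)\le C\Bigl(1+e^{-\theta n}V(x)+\sum_{j=0}^{n-1}(j+2)^qe^{-\theta j}V(z_{n-j})\Bigr).
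\]
We have $\|\LL_A^n1\|_\infty\le Ce^{bn}$. For $1\le i\le n$, the Markov property gives
\[
\E[e^{A_n(x)}V(z_i)]\le\|\LL_A^{i-1}1\|_\infty\,e^{\|A\|_\infty}m(V)\,\|\LL_A^{n-i}1\|_\infty\le Ce^{bn}.
\]
Consequently
\[
\LL_A^nV\le Ce^{bn}(1+e^{-\theta n}V),
\]
and in particular $\LL_AV\le CV$. If $\|S^nx\|>\rho^{\epsilon n}$, then $N(x)\ge(1-\epsilon)n$, since $\|S^nx\|\le\rho^{n-N(x)}$ for $n\ge N(x)$. For such $x$ we have $1\le e^{-(1-\epsilon)\theta n}V(x)$. So \eqref{H} holds with $\eta=\rho^\epsilon$ and $\gamma=e^{b-(1-\epsilon)\theta}$.

\smallskip\noindent\textit{Part b)} Let $a$ be the H\"older constant of $A$. Choose $b$ so large that $b':=(a+b)\rho^\alpha<b$, and put $V(x)=e^{b\|x\|^\alpha}$. Then
\[
\LL_AV(x)\le e^{A(0)}\int e^{(a+b)\|Sx+z\|^\alpha}dm(z)\le Ce^{b'\|x\|^\alpha}\le CV(x).
\]
Hence $\LL_A^nV(x)\le C^ne^{-(b-b')\|x\|^\alpha}V(x)$ for $n\ge1$. If $\|S^nx\|>\rho^{n/2}$, then $\|x\|>\rho^{-n/2}$. So \eqref{H} holds with $\eta=\rho^{1/2}$ and any $\gamma>0$. Finally $P(A)>-\infty$, because $\|Y_j^0\|\le(1-\rho)^{-1}$ for $j\le n$ on the event that $z_1,\ldots,z_n$ lie in the unit ball.

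\smallskip\noindent\textit{Part c)} Assume (ii). Then $\tau>0$, so a) applies to constant potentials. By Lemma \ref{conseq}, the laws of $Y_n^0$ converge to a probability $\mu_0$ of full support. If $A$ is not constant, Jensen's inequality gives
\[
P(A)\ge\lim_{n\to\infty}\frac1n\sum_{j=1}^n\E A(Y_j^0)=\mu_0(A)>\inf A .
\]
As $\overline P(A)\le\sup A$, we obtain $\overline P(A)-P(A)<\osc(A)\le\tau$. Now a) and Lemma \ref{conseq} give (iii). Clearly (iii) implies (i).

The hypotheses of c) imply that $S^nv\to0$ for all $v$ in the dense space $\bigcup_k\sum_{j<k}S^j\Ker(T)$. So (i) implies (ii) by Propositions \ref{needD} and \ref{needtau} below, applied to all finite values of $t$ in case $t=\infty$.
\end{proof}

\subsection{Uniform expansion is necessary}

The continuity of $\psi$ limits how much the potential can gain when a trajectory of the chain is translated.

\begin{lemma}\label{translate}
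Let $(\lambda,\psi,\mu)$ be a Gibbs triple for $A$, and put
\[
\Delta_n(v):=\sum_{j=1}^n\bigl(A(Z_j+S^jv)-A(Z_j)\bigr).
\]
For every compact $K\subset X$ there are $\epsilon\in(0,1)$ and $M$ such that $\PP(\Delta_n(v)>M)\le1/4$ whenever $n\ge1$ and both $v$ and $S^nv$ lie within distance $\epsilon$ of $K$.
\end{lemma}

\begin{proof}
We have $Y_j^{x+v}=Y_j^x+S^jv$ and $\LL_A^n\psi(x+v)=\lambda^n\psi(x+v)$. So \eqref{density} gives
\[
\E\Bigl[e^{\Delta_n(v)}\,\frac{\psi(Z_n+S^nv)}{\psi(Z_n)}\,\frac{\psi(Z_0)}{\psi(Z_0+v)}\Bigr]=1 .
\]
Choose a compact $K_0$ with $\mu(K_0)\ge15/16$. Then choose $\epsilon$ and $c$ such that $c^{-1}\le\psi\le c$ within distance $\epsilon$ of $K_0\cup(K_0+K)$. If $Z_0,Z_n\in K_0$, the product of the two quotients is at least $c^{-4}$. Hence $\PP(\Delta_n(v)>M)\le1/8+c^4e^{-M}$.
\end{proof}

\begin{proposition}\label{needD}
Let $0<t<\infty$ and suppose that $S^nv\to0$ for a dense set of vectors $v$. If every Lipschitz potential with values in $[0,t]$ has a Gibbs probability, then $r(S)<1$.
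\end{proposition}

\begin{proof}
Extend $S$ to the complexification of $X$, normed by $\|v\|=\max_{|\omega|=1}\|\re(\omega v)\|$. Let $|\zeta|=1$.

\smallskip\noindent\textit{Step 1: $\zeta$ is not an eigenvalue.} Otherwise the restriction of $S$ to some real line or plane is conjugate to an orthogonal map. So there is $u\in X$ whose orbit $\{S^ju\}_{j\ge0}$ is relatively compact and bounded away from $0$. Let $G(x)=t/(1+\|x\|)$, and take a Gibbs triple for $A=t-G$. Choose $c>0$ with $\mu(G<4c)\le1/8$. Then choose $s$ so large that $\int G(x+sS^ju)\,d\mu\le c/4$ for all $j$.

By Markov's inequality, with probability at least $3/4$ we have $G(Z_j)\ge4c$ for at least half of the indices $1\le j\le n$. Likewise $\sum_{j=1}^nG(Z_j+sS^ju)\le cn$ with probability at least $3/4$. Thus $\PP(\Delta_n(su)\ge cn)\ge1/2$ for all $n$. This contradicts Lemma \ref{translate}, with $K$ the orbit closure of $su$.

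\smallskip\noindent\textit{Step 2: a test potential.} Let $\{0\}=E_0\subset E_1\subset\cdots$ be finite dimensional subspaces with dense union. Put $q_i(x)=\operatorname{dist}(x,E_i)$ and
\[
A:=t\sum_{i\ge1}2^{-i}\min\{1,q_i\}.
\]
By separability and the Hahn-Banach theorem, there is a countable $F\subset X^*$ such that $q_i=\sup\{|f|:f\in F,\ |f|\le q_i\}$ for all $i\ge0$. Call a bounded sequence $(y_k)$ \emph{$F$-null} if $f(y_k)\to0$ for all $f\in F$. For such a sequence and any $x$,
\begin{equation}\label{kadec}
\liminf_kq_i(x+y_k)\ge q_i(x),\qquad\liminf_kq_i(y_k)\ge\tfrac12\liminf_k\|y_k\| .
\end{equation}
The first inequality follows from the choice of $F$. For the second, let $a$ be its left side. Along a subsequence, $q_i(y_k)\to a$ and nearest points to $y_k$ in $E_i$ converge to some $e$, so $\|y_k-e\|\to a$. The first inequality for $q_0$ gives $\|e\|\le a$, whence $\liminf_k\|y_k\|\le2a$.

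\smallskip\noindent\textit{Step 3: $S-\zeta$ is bounded below.} Otherwise there are unit vectors $v_k$ with $(S-\zeta)v_k\to0$. By Step 1 they have no convergent subsequence. Passing to a subsequence, we may assume that their mutual distances are bounded below and that $f(v_k)$ converges for each $f\in F$. Replacing them by normalized consecutive differences, we may assume that $f(v_k)\to0$ for each $f\in F$. After multiplication by unimodular scalars, also $\|\re v_k\|=1$.

Take a Gibbs triple for the potential of Step 2. Let $\epsilon$ and $M$ be given by Lemma \ref{translate} for $K=\{0\}$, and put $u_k=\frac\epsilon2\re v_k$. For fixed $j$,
\[
S^ju_k-\tfrac\epsilon2\re(\zeta^jv_k)\to0\qquad(k\to\infty).
\]
So $(S^ju_k)_k$ is $F$-null and $\limsup_k\|S^ju_k\|\le\epsilon/2$. The set $J=\{j\ge1:|\zeta^j-1|\le1/2\}$ is infinite, and $\liminf_k\|S^ju_k\|\ge\epsilon/4$ for $j\in J$. For these $j$, \eqref{kadec} gives
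\[
\liminf_kq_i(x+S^ju_k)\ge\max\{q_i(x),\ \epsilon/8-q_i(x)\}.
\]
Using the first inequality in \eqref{kadec} for $j\notin J$, we obtain
\[
\liminf_k\Delta_n(u_k)\ge\sum_{j\in J,\,j\le n}G(Z_j),\qquad G:=t\sum_{i\ge1}2^{-i}(\epsilon/8-2q_i)^+ .
\]
By Lemma \ref{translate} and Fatou's lemma, the sum over $j$ exceeds $M$ with probability at most $1/4$, for every $n$. Hence $\sum_{j\in J}G(Z_j)$ diverges with probability at most $1/4$.

On the other hand, $G>0$ everywhere, because $q_i\to0$ pointwise. Choose $c>0$ with $\mu(G>c)\ge1/2$. Each event $\{G(Z_j)>c\}$ has probability at least $1/2$. So, with probability at least $1/2$, it occurs for infinitely many $j\in J$. This is a contradiction.

\smallskip\noindent\textit{Step 4: conclusion.} If a continuous functional $f$ annihilates the range of $S-\zeta$, then $|f(v)|=|f(S^nv)|$ for all $n$, so $f=0$ by density. Together with Step 3, this shows that the spectrum of $S$ misses the unit circle. Let $\Pi$ be the Riesz projection for the part of the spectrum outside the unit disc. Then $\|\Pi v\|\le C\|S^n\Pi v\|\le C\|\Pi\|\,\|S^nv\|$ for all $n$. By density again, $\Pi=0$.
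\end{proof}

\begin{remark}
The hypothesis $S^nz\to0$ in Theorem \ref{general}\,c) cannot be omitted. Let $T$ be twice the backward shift on $l^2(\R)$, with the right inverses $S_ax=(ax_1,x_1/2,x_2/2,\ldots)$. Define $\LL_A$ by $S_2$ and the standard Gaussian. Define $\LL_A'$ by $S_{1/2}$ and the centered Gaussian of variance $1/4$. For $h(x)=e^{-3x_1^2/2}$, completing the square gives $\LL_A(h\varphi)=\frac12h\,\LL_A'\varphi$. As $\|S_{1/2}\|<1$, Theorem \ref{general}\,b) provides a Gibbs triple for $\LL_A'$, and hence for $\LL_A$, for every H\"older $A$. But $r(S_2)\ge2$.
\end{remark}

\subsection{The oscillation threshold is sharp}

We use Simons' inequality \cite{Si} in the following form. Let $(f_k)$ be a uniformly bounded sequence of real functions on a set $\mathcal F$. Suppose that $\sum_kc_kf_k$ attains its supremum on $\mathcal F$ whenever $c_k\ge0$ and $\sum_kc_k=1$. Then
\[
\inf_{g\in\operatorname{conv}\{f_k\}}\ \sup_{\mathcal F}g\le\sup_{\mathcal F}\ \limsup_{k\to\infty}f_k .
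\]

\begin{proposition}\label{needtau}
Let $r(S)<1$ and $0<t<\infty$. If every Lipschitz potential with values in $[0,t]$ has a Gibbs probability, then $t\le\tau$.
\end{proposition}

\begin{proof}
Use the norm with $\|S\|\le\rho$. Put $B_k(x)=t\min\{1,(\|x\|-k)^+\}$ for $k\ge1$. Let $\mathcal F$ be the set of potentials $\sum_kc_kB_k$ with $c_k\ge0$ and $\sum_kc_k=1$. For each $B\in\mathcal F$ choose a Gibbs triple $(\lambda_B,\psi_B,\mu_B)$, and set $h(B)=\log\lambda_B-\mu_B(B)$. By Lemma \ref{compare},
\begin{equation}\label{attain}
h(B)+\mu_B(A)\le\log\lambda_A\qquad(A,B\in\mathcal F),
\end{equation}
with equality for $B=A$. The same lemma, with $\LL_01=1$, gives $h\le0$. Also $h(A)\ge\log\lambda_A-t\ge h(B_1)-t$ by \eqref{attain}.

The functions $f_k(B)=h(B)+\mu_B(B_k)$ are thus uniformly bounded on $\mathcal F$, and they decrease to $h$. By \eqref{attain} they satisfy the hypothesis of Simons' inequality, and $\sup f_k=\log\lambda_{B_k}$. Every finite convex combination of them dominates some $f_k$. Hence $\inf_k\log\lambda_{B_k}\le0$.

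Fix $0<\epsilon<t/2$ and choose $k$ with $\lambda_{B_k}\le e^\epsilon$. Write $A=B_k$ and $\psi=\psi_{B_k}$. Take a compact set $K\ni0$ with $m(K)\ge e^{-\epsilon}$. The set $K'=\{\sum_{j\ge0}S^jy_j:y_j\in K\}$ is compact, and so lies in a ball of some radius $R$ about $0$. Choose an integer $a\ge1$ and $c>0$ such that $\rho^{-a}\ge R+k+1$ and $\psi\ge c$ within distance $\rho^a$ of $K'$.

For $n>a$, consider the event that $N(z_1)=n$ and $z_2,\ldots,z_{n+a+1}\in K$. On it, $Y_{j+1}^0\in S^jz_1+K'$ for $0\le j\le n+a$. If $0\le j<n-a$, then $\|S^jz_1\|\ge\rho^{-a}\|S^{n-1}z_1\|>R+k+1$, so $A(Y_{j+1}^0)=t$. Moreover $\|S^{n+a}z_1\|\le\rho^a$, so $\psi(Y_{n+a+1}^0)\ge c$. Since $A\ge0$,
\[
e^{\epsilon(n+a+1)}\psi(0)\ge\LL_A^{n+a+1}\psi(0)\ge c\,e^{t(n-a)}e^{-\epsilon(n+a)}\,m(N=n).
\]
Summing these bounds gives $m(N>n)\le Ce^{-(t-2\epsilon)n}$. Thus $\tau\ge t-2\epsilon$, and we let $\epsilon\to0$.
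\end{proof}

\section{Appendix}\label{ap}

It remains to prove the criterion used in Theorem \ref{general}. Its hypothesis says that starting points which are not forgotten after $n$ steps carry exponentially little weight.

\begin{theorem}\label{criterion}
Let $\|S\|\le\rho<1$, let $A\in\Hol$, and let $V$ be a weight with $\LL_AV\le CV$. Suppose that there are $\eta\in(0,1)$ and $0<\gamma<e^{P(A)}$ such that
\begin{equation}\label{H}
\LL_A^nV(x)\le C\gamma^nV(x)\qquad\text{whenever }n\ge1\text{ and }\|S^nx\|>\eta^n .
\end{equation}
Then $\LL_A$ has a spectral gap on $\BV$, and $\lambda_A=e^{P(A)}$.
\end{theorem}

We use two classical facts. The first is Nussbaum's theorem \cite{Nu}: if the image of the unit ball under the $n$-th power of a bounded operator is covered by finitely many balls of radius $r_n$, then every spectral point of modulus greater than $\liminf r_n^{1/n}$ is isolated and is a pole of the resolvent. The second is that, on the probabilities of a complete separable metric space, the dual bounded Lipschitz metric is complete and metrizes weak convergence \cite[Sections 11.3 and 11.5]{Du}.

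\begin{proof}
Write $\LL=\LL_A$ and $M_n=|\LL^nV|_V$. This sequence is submultiplicative, so $\lambda:=\lim M_n^{1/n}$ exists. Since $\LL^n1(0)\le M_nV(0)$, we have $\lambda\ge e^{P(A)}>\gamma$.

\smallskip\noindent\textit{Step 1: two estimates.} As $\|Y_j^x-Y_j^y\|\le\rho^j\|x-y\|$, there is $H$ with
\begin{equation}\label{holder}
|A_n(x)-A_n(y)|+|\log V(Y_n^x)-\log V(Y_n^y)|\le H\|x-y\|^\alpha
\end{equation}
for all $n,x,y$. For $\varphi\in\BV$ and $\|x-y\|\le1$, it follows that
\begin{align*}
|\LL^n\varphi(x)-\LL^n\varphi(y)|&\le\E\bigl[e^{A_n(x)}|\varphi(Y_n^x)-\varphi(Y_n^y)|\bigr]\\
&\qquad+\E\bigl[|e^{A_n(x)}-e^{A_n(y)}|\,|\varphi(Y_n^y)|\bigr]\\
&\le\LL^nV(x)\bigl(\rho^{\alpha n}\|\varphi\|_V+C|\varphi|_V\bigr)\|x-y\|^\alpha .
\end{align*}
Hence
\begin{equation}\label{DF}
\|\LL^n\varphi\|_V\le CM_n\bigl(\rho^{\alpha n}\|\varphi\|_V+|\varphi|_V\bigr).
\end{equation}
So $\LL$ is bounded on $\BV$. As $V\in\BV$, its spectral radius is exactly $\lambda$.

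Fix $x_0\in X$ and $\lambda_1$ with $\max\{\gamma,\eta^\alpha\lambda,\rho^\alpha\lambda\}<\lambda_1<\lambda$. We claim that for all large $n$ there is $C_n$ such that
\begin{equation}\label{key}
|\LL^n\varphi|_V\le\lambda_1^n\|\varphi\|_V+C_n\,\LL^n|\varphi|(x_0)\qquad(\varphi\in\BV).
\end{equation}
If $\|S^nx\|>\eta^n$, then $|\LL^n\varphi(x)|\le C\gamma^n|\varphi|_VV(x)$ by \eqref{H}. Otherwise $\|Y_n^x-Y_n^{x_0}\|\le\delta_n:=\eta^n+\rho^n\|x_0\|$, which is at most $1$ for large $n$. Then
\[
|\varphi(Y_n^x)|\le\delta_n^\alpha\|\varphi\|_VV(Y_n^x)+|\varphi(Y_n^{x_0})| .
\]
In this case $\|x\|=\|T^nS^nx\|\le\|T\|^n$, so $e^{A_n(x)}\le C_ne^{A_n(x_0)}$ by \eqref{holder}. Thus
\[
|\LL^n\varphi(x)|\le\delta_n^\alpha M_n\|\varphi\|_VV(x)+C_n\,\LL^n|\varphi|(x_0),
\]
and \eqref{key} follows from the choice of $\lambda_1$.

\smallskip\noindent\textit{Step 2: quasi-compactness.} Apply \eqref{DF} to $\LL^n\varphi$, and then use \eqref{DF} and \eqref{key} with $x_0=0$. For large $n$ this gives
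\[
\|\LL^{2n}\varphi\|_V\le CM_n\lambda_1^n\|\varphi\|_V+C_n'\,\LL^n|\varphi|(0).
\]
By separability and equicontinuity, each sequence in the unit ball of $\BV$ has a pointwise convergent subsequence. By dominated convergence, this subsequence is Cauchy for the seminorm $\varphi\mapsto\LL^n|\varphi|(0)$. So the unit ball is totally bounded for that seminorm, and its image under $\LL^{2n}$ is covered by finitely many balls of radius $3CM_n\lambda_1^n$. Since $\sqrt{\lambda\lambda_1}<\lambda$, Nussbaum's theorem shows that the spectral points of modulus $\lambda$ form a finite non-empty set of poles. Let $k\ge1$ be their largest order.

\smallskip\noindent\textit{Step 3: eigenfunction and eigenmeasure.} For $|s|>\lambda$ let $R(s)=\sum_{n\ge0}s^{-n-1}\LL^n$. The limit
\[
\Pi:=\lim_{s\downarrow\lambda}(s-\lambda)^kR(s)
\]
exists in operator norm, and $\LL\Pi=\Pi\LL=\lambda\Pi$. Put $\psi=\Pi V\ge0$. For $|\zeta|=1$ and $s>\lambda$ we have $|R(\zeta s)\varphi|\le|\varphi|_VR(s)V$ pointwise. If $\psi$ were zero, no pole $\zeta\lambda$ could have order $k$. So $\psi\ne0$. By \eqref{holder}, $\LL^nV(x)\le e^{H\|x-y\|^\alpha}\LL^nV(y)$ for all $n,x,y$. This inequality passes to $\psi$, which is therefore strictly positive.

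The measures $\nu_s=(s-\lambda)^k\sum_ns^{-n-1}(\LL^*)^n\delta_0$ satisfy $\nu_s(\varphi)\to\Pi\varphi(0)$ as $s\downarrow\lambda$, uniformly on the unit ball of $\BV$. Take $\varphi=fV$ with $f$ bounded and Lipschitz. We see that the measures $V\nu_s$ are Cauchy in the dual bounded Lipschitz norm, with masses tending to $\psi(0)>0$. So they converge weakly to a non-zero finite measure, which we write as $V\nu$. For $\varphi\in\BV$ the function $\varphi/V$ is bounded and continuous, so $\Pi\varphi(0)=\nu(\varphi)$. In particular, $\LL^*\nu=\lambda\nu$.

Now $\Pi\psi(0)=\nu(\psi)>0$, while $\Pi\psi=\lim_{s\downarrow\lambda}(s-\lambda)^{k-1}\psi$. Hence $k=1$, and $\Pi$ is the spectral projection onto $\Ker(\LL-\lambda)$. Rescale $\nu$ and $\psi$ so that $\nu(1)=\nu(\psi)=1$, and put $\mu=\psi\nu$. Then $(\lambda,\psi,\mu)$ is a Gibbs triple.

\smallskip\noindent\textit{Step 4: the peripheral spectrum.} Let $f\in\BV$ satisfy $\LL f=\zeta\lambda f$ with $|\zeta|=1$. The function $g=f/\psi$ is continuous and $\mu$-integrable, and $\E[g(Z_n)\mid Z_0]=\zeta^ng(Z_0)$. The function $\Phi(u)=\sqrt{1+|u|^2}$ is strictly convex on $\mathbb C$, and by stationarity
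\[
\E\,\Phi(g(Z_n))=\E\,\Phi(\zeta^ng(Z_0))<\infty .
\]
So equality holds in the conditional Jensen inequality, and $g(Z_n)=\zeta^ng(Z_0)$ almost surely. By \eqref{density}, there is a point $x_0$ such that $g(Y_n^{x_0})=\zeta^ng(x_0)$ almost surely, for all $n$. Since $0\in\supp(m)$, continuity gives $g(S^nx_0)=\zeta^ng(x_0)$. The left side converges to $g(0)$, so either $g(x_0)=0$ or $\zeta=1$.

In both cases $f_0=f-g(x_0)\psi$ satisfies $\LL f_0=\zeta\lambda f_0$ and $\LL^n|f_0|(x_0)=0$ for all $n$. By \eqref{key}, $\lambda^n|f_0|_V\le\lambda_1^n\|f_0\|_V$ for large $n$. Hence $f_0=0$.

Therefore $\lambda$ is the only spectral point of modulus $\lambda$, and $\Pi$ has range $\mathbb C\psi$. As $\Pi\varphi(0)$ is proportional to $\nu(\varphi)$ and $\Pi\psi=\psi$, we get $\Pi\varphi=\nu(\varphi)\psi$. The rest of the spectrum lies in a disc of smaller radius, which gives \eqref{gap}. Taking $\varphi=1$ and evaluating at $0$ shows that $\lambda=e^{P(A)}$.
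\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} K. Agneessens, Frequently hypercyclic random vectors, arXiv:2204.10091.

\bibitem{Ba} F. Bayart, Central limit theorems in linear dynamics, arXiv:1304.2621.

\bibitem{CSS} L. Cioletti, E. A. Silva and M. Stadlbauer, Thermodynamic formalism for topological Markov chains on Borel standard spaces, arXiv:1810.03757.

\bibitem{CS} V. Cyr and O. Sarig, Spectral gap and transience for Ruelle operators on countable Markov shifts, Comm. Math. Phys. 292 (2009).

\bibitem{DJ} W. J. Davis and W. B. Johnson, A renorming of nonreflexive Banach spaces, Proc. Amer. Math. Soc. 37 (1973).

\bibitem{De} F. Delbaen, Monetary utility functions on $C_b(X)$ spaces, preprint (2022).

\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{GNST} S. Gou\"ezel, C. No\^us, B. Schapira and S. Tapie, Pressure at infinity and strong positive recurrence in negative curvature, with an appendix by F. Riquelme, arXiv:2007.08816.

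\bibitem{GE} K.-G. Grosse-Erdmann, Hypercyclic and chaotic weighted shifts, Studia Math. 139 (2000).

\bibitem{He} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{HLP} L. Herv\'e, S. Louhichi and F. P\`ene, Multiplicative ergodicity of Laplace transforms for additive functional of Markov chains with application to age-dependent branching process, arXiv:1701.00718.

\bibitem{JNPS} V. Jak\v si\'c, V. Nersesyan, C.-A. Pillet and A. Shirikyan, Large deviations and mixing for dissipative PDEs with unbounded random kicks, Nonlinearity 31 (2018).

\bibitem{KM} I. Kontoyiannis and S. P. Meyn, Large deviations asymptotics and the spectral theory of multiplicatively regular Markov processes, Electron. J. Probab. 10 (2005).

\bibitem{LMSV} A. O. Lopes, A. Messaoudi, M. Stadlbauer and V. Vargas, Invariant probabilities for discrete time linear dynamics via thermodynamic formalism, arXiv:1910.04902.

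\bibitem{LV} A. O. Lopes and V. Vargas, Entropy, pressure, ground states and calibrated sub-actions for linear dynamics, arXiv:2105.00078.

\bibitem{MN} D. Martirosyan and V. Nersesyan, Multiplicative ergodic theorem for a non-irreducible random dynamical system, arXiv:1801.09440.

\bibitem{MaPr} C. Mau and N. Privault, Mixing rates for linear operators under infinitely divisible measures on Banach spaces, arXiv:2511.07791.

\bibitem{MP} M. Murillo-Arcila and A. Peris, Strong mixing measures for linear operators and frequent hypercyclicity, arXiv:1303.0322.

\bibitem{Nu} R. D. Nussbaum, The radius of the essential spectrum, Duke Math. J. 37 (1970).

\bibitem{Si} S. Simons, A convergence theorem with boundary, Pacific J. Math. 40 (1972).

\bibitem{Ve} A. Velozo, Thermodynamic formalism and the entropy at infinity of the geodesic flow, arXiv:1711.06796.

\bibitem{Wa} P. Walters, Ruelle's operator theorem and $g$-measures, Trans. Amer. Math. Soc. 214 (1975).

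\bibitem{Zh} G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292.

\end{thebibliography}

\end{document}
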